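\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Median geometry of cactus groups from a parity count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Genevois states that the canonical Cayley graph of a cactus group is median. In this article, we deduce it directly from the presentation of the group, by labelling edges with sets of strands and counting crossings modulo two. The proof is short and relies on no other result. In particular, it needs no normal form, no disc diagram, and no cube condition.
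\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
Fix an integer $n \geq 2$. An \emph{interval} is a set $I=[p,q]=\{p,\ldots,q\}$ with $1 \leq p<q \leq n$. We write $\sigma_I \in S_n$ for the permutation that sends $i$ to $p+q-i$ if $i \in I$ and fixes $i$ otherwise. The \emph{cactus group} $J_n$ has one generator $s_I=s_{p,q}$ for each interval $I=[p,q]$, and its relations are:
\begin{itemize}
	\item[(R1)] $s_I^2=1$ for every $I$;
	\item[(R2)] $s_Ks_I=s_Is_{\sigma_I(K)}$ whenever $K \cap I= \emptyset$ or $K \subsetneq I$.
\end{itemize}
The family (R2) gathers the commutations and the mock commutations of the usual presentation. The permutations $\sigma_I$ satisfy the same relations, so $s_I \mapsto \sigma_I$ defines a morphism
$$\Sigma : J_n \to S_n.$$
One can picture $s_I$ as reversing the strands that occupy the positions in $I$, among $n$ parallel strands. Then $\Sigma(g)(i)$ is the strand found at position $i$ once $g$ has been performed.

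\paragraph{Median geometry.} Our purpose is to give an elementary proof of the following statement, on which the geometric study of cactus groups in \cite{Gen22} is built.

\begin{thm}[{\cite[Theorem~1.1]{Gen22}}]\label{thm:Main}
Let $n \geq 2$, and let $\mathscr{C}_n$ be the Cayley graph of $J_n$ for the generators $s_I$. Then $\mathscr{C}_n$ is a median graph.
\end{thm}

\noindent
Here, a \emph{median point} of three vertices $x_1,x_2,x_3$ is a vertex that lies on a geodesic from $x_i$ to $x_j$ for all $i \neq j$. A connected graph is \emph{median} when every triple of vertices has exactly one median point.

\paragraph{Earlier proofs.} The proof in \cite{Gen22} has three parts: a normal form, obtained from a confluent rewriting system; the verification that three squares around a vertex span a $3$-cube; and a local-to-global criterion, which rests on the theory of disc diagrams from \cite{Wis21}. Hama follows the same scheme for affine cactus groups \cite{Ham26}. As observed in \cite{Gen22}, the theorem also follows from the work of Davis, Januszkiewicz and Scott \cite{DJS98,Sco08}. This route produces a CAT(0) cube complex, and one then needs to know that such complexes have median one-skeleta \cite{Che00}. The theorem has since been extended to quandle products in \cite{Gen25}, where the word problem is solved first. Finally, one can transfer the question to a right-angled Coxeter group through Mostovoy's embedding \cite{Mos19,Yu22,BCL22}, at the cost of using the word problem and the median geometry of that group.

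\paragraph{A parity count.} Our proof uses none of this machinery. Its only substantial step is Proposition~\ref{prop:Detour}: a path that crosses a hyperplane twice can be shortened by pushing it across a strip of squares. Both the existence and the uniqueness of median points follow in a few lines.

\medskip \noindent
The ingredients are not new. Labelling by sets of strands is due to Mostovoy \cite{Mos19}. It is used in \cite[Section~4]{Gen22}, once Theorem~\ref{thm:Main} is known, to verify the conditions of Haglund and Wise \cite{HW08}, and Lemma~\ref{lem:Labels} below is modelled on these conditions (see also the special colourings of \cite{Gen19}). Hyperplanes come from \cite{Sag95}, counting crossings modulo two is classical for Coxeter groups \cite[Chapter~IV]{Bou68}, and the idea of minimising a sum of distances is standard for median graphs \cite{BB84}. The closest argument to ours is in \cite[Section~3.1]{Gen22}, where the shortening of paths is deduced \emph{from} Theorem~\ref{thm:Main}, through the convexity of fibres of hyperplanes. Our contribution is to notice that parity and labels can replace convexity, so that the implication can be reversed.

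\section{Median geometry}\label{section:Median}

\noindent
This section contains the whole proof of Theorem~\ref{thm:Main}. We extract two lemmas from the presentation in Section~\ref{section:Labels}, we use them to shorten paths in Section~\ref{section:Detours}, and we conclude in Section~\ref{section:Points}.

\subsection{Labels and hyperplanes}\label{section:Labels}

\noindent
The edges of $\mathscr{C}_n$ are the pairs $\{g,gs_I\}$. Because the $\sigma_I$ are non-trivial and pairwise distinct, such a pair has two elements and determines $I$. Its \emph{label} is the set $\Sigma(g)(I)$. As $\sigma_I(I)=I$, both endpoints give the same label. Two sets are \emph{compatible} if they are disjoint or properly nested. A \emph{square} is a closed path
$$(g, \ gs_K, \ gs_Ks_I=gs_Is_{\sigma_I(K)}, \ gs_I)$$
given by a relation (R2), considered up to starting point and orientation.

\begin{lemma}\label{lem:Labels}
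The labels satisfy the following properties.
\begin{itemize}
	\item[(i)] Two distinct edges with a common vertex have distinct labels.
	\item[(ii)] In a square, opposite sides have the same label and consecutive sides have compatible labels.
	\item[(iii)] Two edges with a common vertex and compatible labels are consecutive sides of a square.
\end{itemize}
\end{lemma}

\begin{proof}
The edges $\{g,gs_I\}$ and $\{g,gs_K\}$ have equal (resp.\ compatible) labels exactly when $I$ and $K$ are equal (resp.\ compatible). This gives (i) and (iii). In the square displayed above, the successive labels are the images under $\Sigma(g)$ of
$$K, \quad \sigma_K(I)=I, \quad \sigma_I(\sigma_I(K))=K, \quad I,$$
which gives (ii).
\end{proof}

\noindent
A \emph{hyperplane} is a class of edges for the equivalence relation generated by being opposite sides of a square. By (ii), all the edges of a hyperplane have the same label. A path \emph{crosses} a hyperplane each time it runs through one of its edges.

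\begin{lemma}\label{lem:Parity}
Two paths with the same endpoints cross each hyperplane the same number of times modulo two.
\end{lemma}

\begin{proof}
The two paths spell words that are equal in $J_n$. So one word can be turned into the other by inserting or deleting subwords $s_Is_I$ and by applying relations (R2). The first operation adds or removes two crossings of a single hyperplane. The second replaces two consecutive sides of a square with the two other sides, which belong to the same hyperplanes.
\end{proof}

\noindent
Consequently, a hyperplane $H$ partitions the vertices into two \emph{halfspaces}, according to the parity of the number of times a path from $1$ crosses $H$. An edge joins the two halfspaces if and only if it belongs to $H$.

\subsection{Detours}\label{section:Detours}

\begin{definition}
A \emph{detour} is a path $(u_0,v_0,v_1,\ldots,v_k,u_k)$, with $k \geq 0$, for which there is a path $(u_0,u_1,\ldots,u_k)$ such that $(u_{i-1},v_{i-1},v_i,u_i)$ is a square for every $1 \leq i \leq k$.
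$$\xymatrix{
v_0 \ar[r] & v_1 \ar[r] \ar@{.}[d] & \cdots \ar[r] & v_k \ar[d] \\
u_0 \ar[u] \ar@{.}[r] & u_1 \ar@{.}[r] & \cdots \ar@{.}[r] & u_k }$$
\end{definition}

\noindent
For $k=0$, a detour is just a backtrack. A geodesic contains no detour, since the bottom path is shorter by two. Below, ``twice'' means ``at least twice''.

\begin{prop}\label{prop:Detour}
A path that crosses some hyperplane twice contains a detour.
\end{prop}

\begin{proof}
Consider a shortest subpath $(u_0,v_0,\ldots,v_k,w)$ that crosses some hyperplane $H$ twice. Its first edge $e$ and its last edge $f$ belong to $H$, while $\alpha:=(v_0,\ldots,v_k)$ does not cross $H$ and crosses no hyperplane twice. Let $A$ be the label of $H$.

\medskip \noindent
We claim that every edge of $\alpha$ has a label compatible with $A$. By the definition of a hyperplane, $e$ is joined to $f$ by a (possibly empty) chain of squares, each having two opposite sides in $H$. Following this chain, we find a path $\beta$ from $v_0$ to $v_k$ each of whose edges either belongs to $H$ or, by Lemma~\ref{lem:Labels}(ii), has a label compatible with $A$. Now let $H' \neq H$ be the hyperplane of an edge of $\alpha$. Since $\alpha$ crosses $H'$ exactly once, $\beta$ also crosses $H'$ by Lemma~\ref{lem:Parity}. So the label of $H'$ is compatible with $A$, as claimed.

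\medskip \noindent
We can therefore slide $e$ along $\alpha$. For $i=1,\ldots,k$ in turn, Lemma~\ref{lem:Labels}(iii) applied to the edges $\{u_{i-1},v_{i-1}\} \in H$ and $\{v_{i-1},v_i\}$ yields a square $(u_{i-1},v_{i-1},v_i,u_i)$, and $\{u_i,v_i\}$ again belongs to $H$. At the end, the edges $\{v_k,u_k\}$ and $f=\{v_k,w\}$ are both labelled by $A$, so $u_k=w$ by Lemma~\ref{lem:Labels}(i). Our subpath is a detour.
\end{proof}

\begin{cor}\label{cor:Geodesic}
The geodesics of $\mathscr{C}_n$ are exactly the paths that cross no hyperplane twice.
\end{cor}

\begin{proof}
A geodesic crosses no hyperplane twice by Proposition~\ref{prop:Detour}. Conversely, if a path of length $\ell$ crosses $\ell$ distinct hyperplanes, then every path with the same endpoints crosses them all by Lemma~\ref{lem:Parity}, and so has length at least $\ell$.
\end{proof}

\subsection{Median points}\label{section:Points}

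\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
Fix three vertices $x_1,x_2,x_3$.

\medskip \noindent
\emph{Existence.} Choose a vertex $m$ minimising $d(m,x_1)+d(m,x_2)+d(m,x_3)$. Concatenate a geodesic from $x_1$ to $m$ with a geodesic from $m$ to $x_2$. If the resulting path is not a geodesic, it contains a detour $(u_0,v_0,\ldots,v_k,u_k)$, by Corollary~\ref{cor:Geodesic} and Proposition~\ref{prop:Detour}. Neither of our two geodesics contains this detour, so they meet at one of its inner vertices, say $m=v_i$. Following the bottom path, we see that the neighbour $u_i$ of $m$ satisfies
$$d(u_i,x_1) \leq d(m,x_1)-1, \quad d(u_i,x_2) \leq d(m,x_2)-1, \quad d(u_i,x_3) \leq d(m,x_3)+1.$$
This contradicts the choice of $m$. So $m$ lies on a geodesic from $x_1$ to $x_2$, and by symmetry it is a median point.

\medskip \noindent
\emph{Uniqueness.} Suppose that $m \neq m'$ are two median points, and let $H$ be a hyperplane crossed by a geodesic from $m$ to $m'$. It is crossed only once, so $m$ and $m'$ lie in different halfspaces of $H$. Two of $x_1,x_2,x_3$, say $x_1$ and $x_2$, lie in the same halfspace, and one of $m,m'$ lies in the other. A geodesic from $x_1$ to $x_2$ through this median point crosses $H$ twice, contradicting Corollary~\ref{cor:Geodesic}.
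\end{proof}

\section{Complements}

\paragraph{Cycles of length four.} The proof in \cite{Gen22} also describes the $4$-cycles of $\mathscr{C}_n$, and the applications given there depend on this description. It is just as easy to recover from our argument. It shows, in particular, that our hyperplanes are the usual hyperplanes of the median graph $\mathscr{C}_n$.

\begin{cor}
Every $4$-cycle in $\mathscr{C}_n$ is a square.
\end{cor}

\begin{proof}
Let $(a,b,c,d)$ be a $4$-cycle. By Lemma~\ref{lem:Parity}, the hyperplane of $\{a,b\}$ contains another side of the cycle, which has to be $\{c,d\}$ by Lemma~\ref{lem:Labels}(i). So the path $(a,b,c,d)$ contains a detour. Having no backtrack, it is itself a detour with $k=1$, which means that our cycle is a square.
\end{proof}

\paragraph{Generalisation.} The same proof applies to the generalised cactus group of a Coxeter system $(W,S)$, for which the result is known from \cite{Gen25}. Here the generators $s_I$ are indexed by the non-empty subsets $I \subset S$ such that $W_I$ is finite and irreducible, and $\sigma_I$ is the longest element of $W_I$, acting by conjugation. The relations are (R1) and (R2), the latter being imposed when $K \subsetneq I$ or when $K$ is disjoint from $I$ and commutes with it. With $\Sigma : s_I \mapsto \sigma_I$, label the edge $\{g,gs_I\}$ by the subgroup $\Sigma(g)W_I\Sigma(g)^{-1}$. Call two subgroups compatible if they are properly nested, or if they commute and intersect trivially. Since $W_I \cap S=I$, and since $\sigma_K$ normalises $W_I$ in every relation (R2), the proofs of Lemmas~\ref{lem:Labels} and~\ref{lem:Parity} are unchanged. The rest of Section~\ref{section:Median} uses only these two lemmas.

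\end{document}
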